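\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Shelling the bounded complex of a hyperplane arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bounded faces of a real affine hyperplane arrangement form a polytopal complex. Karp and Machacek \cite{KM} proved that its face poset is EL-shellable for the cyclic arrangement which models the $m=1$ amplituhedron. We show that the complex itself is shellable for every arrangement without parallelism, and that for every generic arrangement both the face poset and its dual are CL-shellable. The first statement comes from a more general one: in any central arrangement, the chambers which miss an open convex cone form a shellable complex. We also construct a uniform affine oriented matroid whose bounded complex is not shellable. This settles a question of Dong \cite{Don08}, positively for hyperplanes and negatively for pseudohyperplanes. Finally, we prove two conjectures stated in \cite{Don08}, by showing that the bounded complex of an affine oriented matroid is a ball if the element at infinity is in general position, or if the oriented matroid is simplicial.
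\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent Let $\cH$ be a finite arrangement of affine hyperplanes in $\R^d$, where $d\ge1$, such that no point lies on all of them. The bounded faces of $\cH$ form its {\itshape bounded complex} $B(\cH)$, whose study goes back to Zaslavsky \cite{Zas75}. We write $\hat L(\cH)$ for the poset of nonempty faces of $B(\cH)$, with a minimum and a maximum adjoined. We say that $\cH$ {\itshape has no parallelism} if each of its hyperplanes meets every positive-dimensional intersection of its hyperplanes. This holds, in particular, if $\cH$ is {\itshape generic}, meaning that any $d$ hyperplanes meet in a single point and no $d+1$ of them meet.

One such complex comes from scattering amplitudes. Karp and Williams \cite{KW19} identified the $m=1$ amplituhedron $\mathcal{A}_{n,k,1}$ with the bounded complex of a cyclic arrangement, which is a particular generic arrangement of $n$ hyperplanes in $\R^k$. They asked whether its face poset is shellable, and Karp and Machacek \cite[Theorem 1.1]{KM} answered this by giving an EL-labeling of $\hat L(\cH)$. The labeling depends on an explicit description of the faces by sign changes, which is special to the cyclic case. For an arbitrary generic arrangement, Dong \cite{Don08} showed that $B(\cH)$ is a ball and left its shellability open. We prove shellability under a weaker hypothesis than genericity:

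\begin{theorem}\label{thm:main}
Let $\cH$ be an arrangement in $\R^d$ with no parallelism.
\begin{enumerate}[label=(\roman*)]
\item $B(\cH)$ is a shellable polytopal complex of dimension $d$. Equivalently, the dual of $\hat L(\cH)$ is CL-shellable.
\item If $\cH$ is generic, then $\hat L(\cH)$ is CL-shellable as well.
\end{enumerate}
\end{theorem}

Either part implies that the order complex of $\hat L(\cH)$ is shellable. The hypothesis cannot be omitted: the lines $x=0$, $y=0$, and $x+y=\pm1$ bound two triangles which share only a vertex \cite{Don08}.

An EL-labeling of $\hat L(\cH)$ orders the vertices of $B(\cH)$ and shells its barycentric subdivision. Part (ii) extends this structure to all generic arrangements, with CL in place of EL (we do not obtain an EL-labeling; see Remark \ref{rem:EL}). Part (i) shells the complex without subdividing it, which the labeling of \cite{KM} does not do. Applying it to the cyclic arrangement, we get:

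\begin{corollary}
The Karp--Williams cell decomposition of the $m=1$ amplituhedron is a shellable regular CW complex.
\end{corollary}

We deduce part (i) from a statement about central arrangements, which we regard as cell decompositions of the unit sphere. It needs no general position assumption.

\begin{theorem}\label{thm:cone}
Consider an essential central arrangement in a real vector space $V$ of dimension at least $2$, and let $K\subseteq V$ be a nonempty open convex cone. The chambers disjoint from $K$, if there are any, generate a shellable complex.
\end{theorem}

The order is easy to describe. The $n$ hyperplanes embed $V$ in $\R^n$, so that each chamber lies in its own orthant. We list the chambers by decreasing distance from their {\itshape orthants} to a large convex body inside $K$.

Dong's question \cite[Section 5]{Don08} was posed for all uniform affine oriented matroids, that is, for generic arrangements of pseudohyperplanes. In that generality the answer is no:

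\begin{theorem}\label{thm:counter}
There is a uniform affine oriented matroid, of rank $20$ on $24$ elements, whose bounded complex is not shellable.
\end{theorem}

The main topological consequence of shellability nevertheless survives. Zaslavsky \cite{Zas75} conjectured that $B(\cH)$ is a ball whenever there is no parallelism. Dong \cite[Conjectures 5.1 and 5.2]{Don08} stated a version of this conjecture for oriented matroids, along with a conjecture for simplicial oriented matroids which originates in \cite{BLSWZ}. Okazaki and Yanagawa \cite{OY} showed that if the element at infinity is in general position, then the bounded complex is a contractible homology manifold. They deduced that it is a ball in dimension $2$, and for real arrangements in $\R^3$. We prove all three conjectures:

\begin{theorem}\label{thm:ball}
The bounded complex of an affine oriented matroid $(\cL,g)$ is a PL ball if $g$ is in general position, or if $\cL$ is simplicial.
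\end{theorem}

In Section \ref{sec:shelling} we construct the shelling order, and prove Theorem \ref{thm:cone} and Theorem \ref{thm:main}(i). In Section \ref{sec:RAO} we order the vertices and prove Theorem \ref{thm:main}(ii). Section \ref{sec:OM} treats oriented matroids, and contains the proofs of Theorems \ref{thm:counter} and \ref{thm:ball}.

\section{Shelling order}\label{sec:shelling}

\subsection{Notation and background}

Set $[n]:=\{1,\dots,n\}$. We identify the signs $0,+,-$ with the numbers $0,1,-1$. For sign vectors $X$ and $Y$, we write $X\le Y$ if $X_i\in\{0,Y_i\}$ for all $i$. A {\itshape facet} of a cell is a face of codimension one.

\begin{definition}[{\cite[Section 4]{Bjo84}}]
An ordering $C_1,\dots,C_t$ of the closed maximal cells of a pure $d$-dimensional regular CW complex is a {\itshape shelling} if $d=0$, or if $\partial C_1$ has a shelling and for all $j\ge2$:
\begin{enumerate}[label=(S\arabic*),leftmargin=48pt]
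\item\label{S1} $C_j\cap(C_1\cup\dots\cup C_{j-1})$ is a nonempty union of facets of $C_j$; and
\item\label{S2} $\partial C_j$ has a shelling which begins with these facets.
\end{enumerate}
\end{definition}

A complex has a shelling if and only if its face poset, with a minimum and a maximum adjoined, has a CL-shellable dual \cite{BW83,Bjo84}. We will verify \ref{S2} using the following classical result.

\begin{theorem}[{Bruggesser and Mani \cite{BM71}; see \cite[Section 8.2]{Zie95}}]\label{thm:BM}
Let $P$ be a full-dimensional polytope, and let $p\notin P$ be a point lying on none of its facet hyperplanes. Then $\partial P$ has a shelling which begins with the facets whose hyperplanes separate $p$ from the interior of $P$.
\end{theorem}

\subsection{Construction of the order}

We work in the setting of Theorem \ref{thm:cone}. By choosing a linear form for each of the $n$ distinct hyperplanes, we view $V$ as a subspace of $\R^n$, with $i$th hyperplane $\{x_i=0\}$. We identify each chamber with its sign vector $\sigma\in\{+,-\}^n$, and denote its closure by $C_\sigma$.

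Choose a point of $K$ in each chamber that meets $K$. The convex hull of these points is the intersection of all closed Euclidean balls of $V$ containing it. By compactness, finitely many of these balls already have intersection contained in $K$. Call this intersection $A$. It is compact and convex, and every nonzero linear form on $V$ attains its minimum over $A$ at a unique point.

\begin{definition}\label{def:order}
Fix $z\in V$ with no zero coordinate. For $\sigma\in\{+,-\}^n$ and $x\in V$, set
$$
f_\sigma(x):=\sum_{i=1}^n\min(\sigma_ix_i,0)^2,\qquad t(\sigma):=\min_{x\in A}f_\sigma(x),\qquad s(\sigma):=|\{i:\sigma_iz_i<0\}|.
$$
We order $\{+,-\}^n$ so that the pairs $(t(\sigma),s(\sigma))$ decrease lexicographically, breaking ties arbitrarily.
\end{definition}

Thus $t(\sigma)$ is the squared distance from $A$ to the closed orthant of $\sigma$. Since $K$ is open, a chamber $\sigma$ is disjoint from $K$ if and only if $t(\sigma)>0$. Hence the chambers disjoint from $K$ precede all other chambers.

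The next lemma says that near any one of these chambers, the order looks as though it were radiating from a single point.

\begin{lemma}\label{lem:viewpoint}
Suppose that $t(\sigma)>0$. Then there exists $p\in V$ with no zero coordinate, and with $\sigma_ip_i>0$ for at least one $i$, which has the following property. Let $\tau\ne\sigma$, and let $D:=\{i:\tau_i\ne\sigma_i\}$.
\begin{enumerate}[label=(\alph*)]
\item If $\sigma_ip_i>0$ for all $i\in D$, then $\tau$ comes after $\sigma$.
\item If $\sigma_ip_i<0$ for all $i\in D$, then $\tau$ comes before $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\in A$ minimize $f_\sigma$, and let $S:=\{i:\sigma_ia_i<0\}$, which is nonempty. Set $p:=-(a+\varepsilon z)$ for a small $\varepsilon>0$. Then $p_i$ has the sign of $-a_i$ if $a_i\neq0$, and the sign of $-z_i$ otherwise. In particular, $\sigma_ip_i>0$ for $i\in S$.

(a) We have $\sigma_ia_i\le0$ for $i\in D$, so
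$$
t(\tau)\le f_\tau(a)=t(\sigma)-\sum_{i\in D}a_i^2.
$$
If $t(\tau)=t(\sigma)$, then every $i\in D$ has $a_i=0$, and hence $\sigma_iz_i<0$. This gives $s(\tau)<s(\sigma)$.

(b) The function $f_\sigma$ is continuously differentiable, and its derivative at $a$ is twice the linear form $\lambda(x):=\sum_{i\in S}a_ix_i$. Therefore $a$ minimizes $\lambda$ over $A$. It is the only minimizer, because $\lambda(a)=t(\sigma)\ne0$. Now $D$ is disjoint from $S$, so for $x\in A\setminus\{a\}$, convexity gives
$$
f_\tau(x)\ge\sum_{i\in S}\min(\sigma_ix_i,0)^2\ge t(\sigma)+2\lambda(x-a)>t(\sigma).
$$
Also, $f_\tau(a)=t(\sigma)+\sum_{i\in D}a_i^2$. Thus $t(\tau)\ge t(\sigma)$. If equality holds, then every $i\in D$ has $a_i=0$, and hence $\sigma_iz_i>0$. This gives $s(\tau)>s(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
We claim that Definition \ref{def:order} gives a shelling. The first cell is a spherical polytope, so its boundary is shellable. Let $\sigma$ be any later chamber disjoint from $K$, and take $p$ as in Lemma \ref{lem:viewpoint}. Call a facet $C_\sigma\cap\{x_i=0\}$ {\itshape visible} if $\sigma_ip_i<0$. By (b), the chamber on the other side of a visible facet precedes $\sigma$, and so it is also disjoint from $K$.

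Conversely, let $\tau$ be a chamber preceding $\sigma$, and let $x\in C_\sigma\cap C_\tau$ (we allow $x=0$). By (a), there is an index $i$ with $\tau_i\neq\sigma_i$ and $\sigma_ip_i<0$. Since $x_i=0$, the point $x+\delta p$ lies outside $C_\sigma$ for all $\delta>0$. For small $\delta$, the facet inequality which it violates must be tight at $x$. Hence $x$ lies on a visible facet. This shows that visible facets exist, and that their union is the intersection of $C_\sigma$ with the earlier closed chambers. So \ref{S1} holds.

Since $\sigma_ip_i>0$ for some $i$, we have $-p\notin C_\sigma$. The cone generated by $C_\sigma$ and $p$ is therefore pointed, so some affine hyperplane through $p$ slices $C_\sigma$ in a polytope which meets every ray of $C_\sigma$. Applying Theorem \ref{thm:BM} in this hyperplane gives \ref{S2}.
\end{proof}

\subsection{The bounded complex}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
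Identify $\R^d$ with the hyperplane $\{g=1\}$ in $V:=\R^{d+1}$, where $g$ is the last coordinate. Let $\ell_1,\dots,\ell_n$ be linear forms on $V$ defining the hyperplanes of $\cH$. Suppose that $g$ lies in the span of $\{\ell_i:i\in I\}$. Then the corresponding hyperplanes of $\cH$ have empty intersection. As there is no parallelism, a maximal subfamily with nonempty intersection meets in a single point. We conclude that
\begin{equation}\label{eq:GP}
g\in\operatorname{span}\{\ell_i:i\in I\}\quad\Longrightarrow\quad\operatorname{span}\{\ell_i:i\in I\}=V^*.
\end{equation}
Taking $I=[n]$, we see that $\cH$ has a vertex, and that the central arrangement defined by the $\ell_i$ is essential. The bounded faces of $\cH$ correspond to the nonzero closed faces of this central arrangement on which $g$ is positive away from the origin.

Let $C$ be a nonzero closed face on which $g\ge0$. By the Farkas lemma and Carath\'eodory's theorem, we can write $g=\sum_{i\in I}u_i\ell_i$, where the $\ell_i$ for $i\in I$ are linearly independent, $u_i\ne0$, and $u_i\ell_i\ge0$ on $C$. By \eqref{eq:GP}, these $\ell_i$ form a basis. The cone $\{x:u_i\ell_i(x)\ge0\text{ for all }i\in I\}$ is therefore a union of closed chambers, it contains $C$, and $g$ is positive on it away from the origin. So $C$ corresponds to a face of a bounded region of $\cH$.

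It follows that $B(\cH)$ is isomorphic to the complex generated by the chambers disjoint from $K:=\{g<0\}$. Now apply Theorem \ref{thm:cone}.
\end{proof}

\begin{remark}
If $A$ is replaced by one generic point, then Definition \ref{def:order} gives a linear extension of the poset of regions. Lawrence showed that all such extensions are shellings \cite[Proposition 4.3.2]{BLSWZ}. The idea of ordering regions by when a growing convex set reaches them is familiar from corner peelings; see \cite{Hal04,CCMW22,KnM}. A convex cone growing inside $V$ stops at a half-space, just short of the bounded regions. Our order avoids this by letting $A$ grow inside $\R^n$. The closest earlier result to Theorem \ref{thm:cone} that we know is due to Ehrenborg, Morel, and Readdy \cite[Section 5.2]{EMR}. They shell the faces contained in a half-space, under a metric condition on the arrangement which holds for reflection arrangements.
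\end{remark}

\section{Recursive atom ordering}\label{sec:RAO}

\noindent We now prove Theorem \ref{thm:main}(ii). Most of the work concerns the links of the vertices of $B(\cH)$, which we treat first.

\subsection{Background}

\begin{definition}[{\cite[Section 3]{BW83}}]
Let $P$ be a finite graded poset with minimum $\hat0$ and maximum $\hat1$. An ordering $a_1,\dots,a_t$ of its atoms is a {\itshape recursive atom ordering} if $P$ has length $1$, or if:
\begin{enumerate}[label=(R\arabic*),leftmargin=48pt]
\item\label{R1} each $[a_j,\hat1]$ has a recursive atom ordering which begins with those of its atoms that cover some $a_i$ with $i<j$; and
\item\label{R2} whenever $i<j$ and $a_i,a_j<y$, some element of $[\hat0,y]$ covers both $a_j$ and an atom $a_k$ with $k<j$.
\end{enumerate}
\end{definition}

Bj\"orner and Wachs \cite[Theorem 3.2]{BW83} proved that $P$ is CL-shellable if and only if it has a recursive atom ordering.

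\subsection{Links}

Let $I$ be a finite set, and let $Q\subseteq\R^I$ be nonempty, open, and convex. By a {\itshape signed coordinate} we mean one of the linear forms $\pm u_i$ on $\R^I$.

\begin{definition}
Let $\Delta(Q)$ be the simplicial complex whose faces are the sets of signed coordinates that are simultaneously positive at some point of $Q$. Let $\hat\Delta(Q)$ be its face poset, including the empty face, with a maximum adjoined.
\end{definition}

The complex $\Delta(Q)$ is pure. Its maximal faces correspond to the open orthants meeting $Q$, which form a {\itshape lopsided set} in the sense of Lawrence \cite{Law83}. The link of a vertex $w=\pm u_i$ is $\Delta(Q_w)$, where $Q_w$ is the projection of $Q\cap\{w>0\}$ to $\R^{I\setminus\{i\}}$.

\begin{definition}
Let $S$ be a set of signed coordinates, and call $w\in S$ {\itshape paired} if $-w\in S$. We say that $S$ is {\itshape covering} for $Q$ if at every point of $Q$, some element of $S$ is positive. We say that $S$ is {\itshape full} for $Q$ if both of the following hold:
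\begin{itemize}
\item at some point of $Q$, called a {\itshape witness}, the paired elements of $S$ vanish and the unpaired ones are positive;
\item $S$ is empty, or has an unpaired element, or consists of all signed coordinates.
\end{itemize}
\end{definition}

Every face of $\Delta(Q)$ is full. Since $Q$ is open, every element of a full set is a vertex.

\begin{lemma}\label{lem:link}
If $S$ is full or covering for $Q$, then $\hat\Delta(Q)$ has a recursive atom ordering which begins with the vertices lying in $S$.
\end{lemma}

\begin{proof}
We use induction on $|I|$. For $|I|\le1$ any order works, so let $|I|\ge2$. Say that a vertex $w$ {\itshape can follow} a set $T\not\ni w$ if $T\setminus\{-w\}$ is full or covering for $Q_w$, and is nonempty when $T$ is. It suffices to list all the vertices, beginning with those in $S$, so that each can follow the set of its predecessors. Indeed, \ref{R1} then holds by induction. Condition \ref{R2} is automatic for $y\ne\hat1$. It holds for $y=\hat1$ because a nonempty full or covering set for $Q_w$ contains a vertex of the link of $w$. We make three observations.

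(1) {\itshape If $T$ is covering, then any vertex $w\notin T$ can follow $T$.} This is because $-w$ is never positive on $Q\cap\{w>0\}$.

(2) {\itshape If $T$ is full, is not covering, and omits some signed coordinate, then some vertex $w$ can follow $T$, with $T\cup\{w\}$ full.} Let $u$ be a witness for $T$. Suppose first that some index $i$ does not occur in $T$. Perturb $u$ so that $u_i\neq0$, and let $w$ be the one of $\pm u_i$ which is positive there. Then $u$ is a witness for $T\cup\{w\}$, and its projection is a witness for $T$ in $Q_w$.

Now suppose that every index occurs in $T$. After changing signs, we may assume that the unpaired elements are the $u_j$ for $j\in J$, where $J\ne\varnothing$. Since $T$ is not covering, some $u'\in Q$ has $u'_i=0$ for $i\notin J$ and $u'_j\le0$ for $j\in J$. Perturb the coordinates in $J$ so that the ratios $u'_j/u_j$ are negative and distinct. Along the segment from $u$ to $u'$, there is then a unique $j\in J$ whose coordinate vanishes first; let $w:=-u_j$. The point where it vanishes is a witness for $T\cup\{w\}$. A point slightly further along projects to a witness for $T\setminus\{-w\}$ in $Q_w$. Each of these two sets has an unpaired element if $|J|\ge2$, and consists of all the relevant signed coordinates if $|J|=1$.

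(3) {\itshape If $T$ is full and omits some signed coordinate, then $T$ can be listed so that each element can follow its predecessors.} List the unpaired elements first, and then the pairs, keeping each pair consecutive. For an unpaired $w$, project a witness for $T$. For a paired $w$, first perturb that witness in one coordinate so that $w>0$.

Suppose that $S$ is full. If it consists of all signed coordinates, then it imposes no condition, and we replace it by $\varnothing$. List $S$ using (3), continue using (2) for as long as possible, and finish using (1).

Suppose that $S$ is covering, and let $S_0\subseteq S$ be a minimal covering subset. For each $w\in S_0$, choose $u^w\in Q$ at which no other element of $S_0$ is positive. By compactness, $\max_{w\in S_0}w\ge\varepsilon$ on the convex hull of these points, for some $\varepsilon>0$. So for every $S_1\subseteq S_0$, the convex hull of $\{u^w:w\in S_1\}$ is covered by the closed sets $\{w\ge\varepsilon\}$ with $w\in S_1$. By the Knaster--Kuratowski--Mazurkiewicz lemma, all these closed sets have a common point in $Q$. Thus $S_0$ is a face of $\Delta(Q)$. List $S_0$ using (3). Then use (1) to list the other vertices in $S$, followed by the remaining vertices.
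\end{proof}

\subsection{Ordering the vertices}

Let $\cH$ be generic. Write its hyperplanes as $\{\ell_i=0\}$ for $i\in[n]$, where $\ell_i$ is an affine function on $\R^d$ with gradient $a_i$. For a vertex $v$, let $I_v$ be the set of the $d$ indices with $\ell_i(v)=0$. The faces of $\cH$ containing $v$ correspond to arbitrary sign vectors on $I_v$. In particular, the edges at $v$ correspond to the signed coordinates of $\R^{I_v}$.

\begin{lemma}\label{lem:identify}
Under this correspondence, the interval $[v,\hat1]$ of $\hat L(\cH)$ is $\hat\Delta(Q)$ for some nonempty open convex set $Q\subseteq\R^{I_v}$.
\end{lemma}

\begin{proof}
For each bounded region $\sigma$ at $v$, Stiemke's lemma gives $u\in\R^n$ with $\sum_iu_ia_i=0$ and $\sigma_iu_i>0$ for all $i$. Let $Q_0$ be the convex hull of the restrictions of these vectors to $I_v$.

Let $\tau$ be a region at $v$ whose closed orthant in $\R^{I_v}$ meets $Q_0$. All regions at $v$ have the same signs outside $I_v$, so there is a nonzero $u\in\R^n$ with $\sum_iu_ia_i=0$ and $\tau_iu_i\ge0$ for all $i$. A recession direction $y$ of $\tau$ has $\tau_i\langle a_i,y\rangle\ge0$ for all $i$, and so it is orthogonal to $a_i$ whenever $u_i\ne0$. By genericity these $a_i$ span $\R^d$. Hence $y=0$, and $\tau$ is bounded.

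Therefore a sufficiently small open convex neighborhood $Q$ of $Q_0$ meets exactly the open orthants of the bounded regions at $v$. This suffices, since $B(\cH)$ is pure by Theorem \ref{thm:main}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Set $\phi:=\sum_ic_i|\ell_i|$, where the $c_i>0$ are chosen so that $\phi$ takes distinct values at distinct vertices. This function is convex, is affine on each closed face, and tends to infinity at infinity. We claim that ordering the vertices by increasing $\phi$ is a recursive atom ordering.

Fix a vertex $v$. In the coordinates $y_i:=\ell_i$ for $i\in I_v$, we have
$$
\phi=\phi(v)+\sum_{i\in I_v}(\lambda_iy_i+c_i|y_i|)
$$
near $v$, for some constants $\lambda_i$. Let $S$ be the set of edges at $v$ along which $\phi$ decreases. These are exactly the edges joining $v$ to an earlier vertex. The slopes $c_i+\lambda_i$ and $c_i-\lambda_i$ cannot both be negative, so the edges in $S$ span a face of $\cH$. On this face $\phi\le\phi(v)$, so the face is bounded. Thus $S$ is a face of the complex $\Delta(Q)$ of Lemma \ref{lem:identify}, and \ref{R1} follows from Lemma \ref{lem:link}.

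If a bounded face contains $v$ and an earlier vertex, then it contains an edge of $S$, because $\phi$ is affine on it. If $S$ is empty, then $v$ is a local, and hence global, minimum of $\phi$, so $v$ is the first vertex. These two facts give \ref{R2} for $y\ne\hat1$ and $y=\hat1$, respectively.
\end{proof}

\begin{remark}\label{rem:EL}
We do not know whether CL can be strengthened to EL in Theorem \ref{thm:main}(ii), as it can for the cyclic arrangement \cite{KM}. Every simple polytope is combinatorially equivalent to a region of a generic arrangement. So such a strengthening would give an EL-labeling of the face lattice of every simple polytope, which appears to be unknown; see \cite[Section 8.4]{Ros}.
\end{remark}

\section{Oriented matroids}\label{sec:OM}

\subsection{Background}

Our reference for this section is \cite{BLSWZ}. We regard an oriented matroid $\cL$ as its set of covectors. This set is closed under negation and under the composition $X\circ Y$, which takes the value $X_e$ if $X_e\ne0$ and $Y_e$ otherwise. It also satisfies {\itshape elimination}: if $X_e=-Y_e\ne0$, then some covector $Z$ has $Z_e=0$, and agrees with $X\circ Y$ wherever $X$ and $Y$ do not have opposite nonzero signs.

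If $\cL$ has rank $r$, then its nonzero covectors are the cells of a PL $(r-1)$-sphere, whose closed cells are PL balls \cite[Sections 4.3 and 4.7]{BLSWZ}. The maximal cells are the {\itshape topes}, and the vertices are the {\itshape cocircuits}. We call $\cL$ {\itshape simplicial} if all its topes are simplices. The {\itshape vectors} of $\cL$ are the covectors of its dual, and the minimal nonzero ones are the {\itshape circuits}. A covector $X$ and a vector $Z$ are {\itshape orthogonal}: if some $X_eZ_e$ is positive, then some $X_fZ_f$ is negative.

An {\itshape affine oriented matroid} $(\cL,g)$ has ground set $E\sqcup\{g\}$, where $g$ is not a loop. A nonzero covector $X$ is {\itshape bounded} if $Y_g=+$ for every nonzero covector $Y\le X$. The bounded covectors form the {\itshape bounded complex}. We say that $g$ is {\itshape in general position} if every circuit containing $g$ has $r+1$ elements. This is the analogue of \eqref{eq:GP}. It holds whenever the contraction $\cL/g$ is uniform, which is the hypothesis of \cite[Conjecture 5.1]{Don08}.

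We use two forms of the Farkas lemma \cite[Section 3.4]{BLSWZ}.
\begin{enumerate}[label=(F\arabic*),leftmargin=48pt]
\item\label{F1} A sign vector without zeros is a tope if and only if no nonzero vector lies below it.
\item\label{F2} Let $X$ be a sign vector on $E$. If no covector $Y$ has $Y_g=-$ and $Y|_E\le X$, then some circuit $Z$ has $Z_g=-$ and $Z_eX_e\ge0$ for all $e\in E$.
\end{enumerate}

\subsection{A non-shellable bounded complex}

Richter-Gebert \cite{RG93} constructed a uniform oriented matroid $\cN$ of rank $4$ on $20$ elements, with an element $f$ which is not a wall of any simplicial tope. (Smaller examples appear in \cite{BR01,Hal04}.) Write its ground set as $F\sqcup\{f\}$, and let
$$
\cC:=\{T|_F: T\text{ is a tope of }\cN\text{ with }T_f=+\}\subseteq\{+,-\}^F.
$$
We view $\cC$ as a set of facets of a cross-polytope. Let $T^J$ denote $T$ with the signs in $J$ reversed. An ordering of $\cC$ is a shelling if and only if:
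\begin{equation}\label{eq:iso}
\text{whenever $T'$ precedes $T$, there is an $e$ with $T'_e\ne T_e$ such that $T^{\{e\}}\in\cC$ precedes $T$.}
\end{equation}

The following lemma is essentially due to Hall \cite{Hal04}; see also \cite{CCMW22}. We include a proof.

\begin{lemma}\label{lem:hall}
No ordering of $\cC$ satisfies \eqref{eq:iso}.
\end{lemma}

\begin{proof}
Suppose otherwise. Let $T$ be the last element, and let $D:=\{e\in F:T^{\{e\}}\in\cC\}$. We claim that $T^J\in\cC$ for all $J\subseteq D$. If not, take a minimal $J$ for which this fails, so that $|J|\ge2$. Property \eqref{eq:iso} passes to the elements of $\cC\setminus\{T\}$ which agree with $T$ outside $J$. These realize all sign vectors on $J$ except for two opposite ones. We thus obtain a shelling of the boundary of a $|J|$-dimensional cross-polytope with two opposite facets removed. But that complex is pure of dimension $|J|-1$ and homotopy equivalent to $S^{|J|-2}$, so it is not shellable. This proves the claim.

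By the claim and symmetry under negation, every sign pattern on $D\cup\{f\}$ occurs in a tope. So this set contains no circuit, and $|D|\le3$. The walls of the tope $(T,+)$ lie in $D\cup\{f\}$. A tope in rank $4$ has at least four walls, and it is simplicial if it has exactly four. Hence $(T,+)$ is simplicial with $f$ as a wall, a contradiction.
\end{proof}

We will use duality to make $\cC$ the link of a vertex in a bounded complex. Recall the {\itshape lexicographic extension} $[b_1^{s_1},\dots,b_4^{s_4}]$ determined by an ordered basis and four signs \cite[Section 7.2]{BLSWZ}. It adds an element $h$, and extends each cocircuit $Y$ by $Y_h:=s_iY_{b_i}$, where $i$ is minimal with $Y_{b_i}\ne0$. It preserves uniformity. By orthogonality, it has a circuit with signs $(s_1,\dots,s_4,-)$ on $(b_1,\dots,b_4,h)$.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Fix distinct $e_1,e_2,e_3\in F$. Add elements $h_1,h_2,h_3$ to $\cN$ one at a time, each by the rule $[f^+,e_1^+,e_2^+,e_3^+]$. Then add $h_4$ by the rule $[f^+,h_1^-,h_2^-,h_3^-]$. Let $G:=\{h_1,\dots,h_4\}$, and call the resulting uniform oriented matroid $\cN'$. It has a circuit $Z$ which is positive on $G$, negative on $f$, and zero on $F$. We claim that
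\begin{equation}\label{eq:C}
\cC=\{T|_F:T\text{ is a tope of }\cN'\text{ which is positive on }G\}.
\end{equation}
The containment $\supseteq$ follows from orthogonality with $Z$. For the other one, let $T$ be a tope of $\cN$ with $T_f=+$. Some cocircuit $Y\le T$ has $Y_f=+$, and its extension to $\cN'$ is positive on $G$. Composing this extension with any tope of $\cN'$ that restricts to $T$ proves \eqref{eq:C}.

Let $\cL$ be the dual of $\cN'$, with $f$ reoriented and renamed $g$. It is uniform of rank $20$ on $24$ elements. The circuit $Z$ becomes a vertex $X$ of $\cL$, which is zero on $F$ and positive on $G\cup\{g\}$. Since $F$ is independent in $\cL$, every $\sigma\in\{+,-\}^F$ gives a tope $(\sigma,+_G,+)$ above $X$. This tope is unbounded if and only if some nonzero vector of the deletion $\cN'\setminus f$ lies below $(\sigma,+_G)$. By \ref{F1} and \eqref{eq:C}, it is therefore bounded if and only if $\sigma\in\cC$.

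Suppose that the bounded complex has a shelling, and let $T'$ precede $T$, where both lie above $X$. By \ref{S1}, the intersection of $T$ and $T'$ lies in a facet which $T$ shares with an earlier tope. That tope is $T^{\{e\}}$ for some $e\in F$ with $T'_e\ne T_e$, and it also lies above $X$. So the induced ordering of $\cC$ satisfies \eqref{eq:iso}, contradicting Lemma \ref{lem:hall}.
\end{proof}

\subsection{Balls}

We need the following facts from PL topology \cite[Theorem 4.7.21]{BLSWZ}. If two PL $d$-balls intersect in a PL $(d-1)$-ball lying in the boundary of each, then their union is a PL ball. The closure of the complement of a PL $d$-ball in a PL $d$-sphere is a PL ball (Newman's theorem).

\begin{definition}
A set $U$ of nonzero covectors of $\cL$ is {\itshape convex} if it is closed under going up, and satisfies the following condition. Whenever $X,Y\in U$ and $X_e=-Y_e\neq0$, some $Z\in U$ has $Z_e=0$ and $Z_f\in\{0,X_f,Y_f\}$ for all $f$. We let $N(U)$ be the subcomplex of the sphere generated by $U$.
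\end{definition}

\begin{lemma}\label{lem:convex}
If $U$ is nonempty and convex, and $\cL$ has rank $r$, then $N(U)$ is a PL $(r-1)$-ball. Hence the topes outside $U$ also generate a PL $(r-1)$-ball.
\end{lemma}

\begin{proof}
We use induction on $r$ and on the number of topes in $U$. If there is only one tope, then $N(U)$ is a closed cell. Otherwise, choose $e$ separating two topes of $U$, and split $U$ into $U^+$, $U^-$, and $U^0$ according to the sign at $e$. The set $U^0$ is nonempty and convex in $\cL/e$. The set $U^+$ is convex in $\cL$. Indeed, given $X,Y\in U^+$ with opposite signs at some element, let $Z$ come from the convexity of $U$ and let $Z'$ come from elimination in $\cL$; then $Z\circ Z'\in U^+$ is as required. Similarly, $U^-$ is convex.

We have $N(U)=N(U^+)\cup N(U^-)$, and we claim that $N(U^+)\cap N(U^-)=N(U^0)$. If $W$ lies below $X\in U^+$ and $Y\in U^-$, then convexity gives $Z\in U^0$ with $W\le Z\circ W\in U^0$. Conversely, any $Z\in U^0$ lies below $Z\circ X\in U^+$ and $Z\circ Y\in U^-$.

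By induction, $N(U^\pm)$ are PL $(r-1)$-balls and $N(U^0)$ is a PL $(r-2)$-ball. Each maximal cell of $N(U^0)$ lies in exactly one tope of $U^+$ and one of $U^-$, so $N(U^0)$ lies in both boundaries. Hence $N(U)$ is a PL ball. The last assertion is Newman's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball} when $g$ is in general position]
If $g$ is a coloop, then the bounded complex is a point. Otherwise $\cL\setminus g$ has rank $r$, and
$$
U:=\{Y|_E:Y\in\cL,\ Y_g=-\}
$$
is a nonempty convex set in $\cL\setminus g$. By Lemma \ref{lem:convex}, it suffices to identify the bounded complex with the complex generated by the topes of $\cL\setminus g$ outside $U$.

If $(X,+)$ is bounded, then $X\notin U$, since otherwise elimination would give the nonzero covector $(X,0)$. Conversely, let $X\notin U$ be a nonzero covector of $\cL\setminus g$. Nothing below $X$ lies in $U$, so we may take a circuit $Z$ as in \ref{F2}. By general position, $I:=\supp(Z)\setminus\{g\}$ is a basis. Some tope of $\cL\setminus g$ therefore agrees with $Z$ on $I$. Composing $X$ with it gives a tope $T\ge X$ which also agrees with $Z$ on $I$. Any nonzero $Y\in\cL$ with $Y|_E\le T$ is nonzero somewhere on $I$, so $Y_g=+$ by orthogonality with $Z$. Hence $T\notin U$, and $(X,+)$ is a bounded covector. Restriction to $E$ is thus the required isomorphism.
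\end{proof}

For the simplicial case, write $X\perp Y$ if the vertices $X$ and $Y$ have disjoint supports. Equivalently, $X$ is joined by edges to both $Y$ and $-Y$.

\begin{lemma}\label{lem:perp}
Let $\cL$ be simplicial, and let $X$ be a vertex. If $X\perp Y$ for some vertex $Y$, then every tope above $X$ has a vertex $Y$ with $X\perp Y$.
\end{lemma}

\begin{proof}
The conclusion holds for any tope above $X\circ Y$. The topes above $X$ are connected through facets containing $X$. So let $T$ and $T'$ share a facet $W\ge X$, and suppose that $T$ has a vertex $Y\perp X$. We may assume that no vertex $Z$ of $W$ has $Z\perp X$, since otherwise we are done. Then $T=W\circ Y$.

We claim that $Z\perp Y$ for every vertex $Z$ of $W$. This is given for $Z=X$. Otherwise $X,Y,Z$ span a triangle, and we pass to the rank $3$ contraction containing it. This is an arrangement of pseudocircles on $S^2$ whose regions are triangles, in which every pseudocircle passes through $X$ or $Y$. Two distinct pseudocircles meet in a single antipodal pair. Hence exactly two pass through $Z$, namely $\alpha$ through $X$ and $\beta$ through $Y$. Let $X'\in\alpha$ and $Y'\in\beta$ be the other two neighbors of $Z$. They are joined by an edge, which lies on a third pseudocircle $\gamma$. If $X\in\gamma$, then $X'\in\alpha\cap\gamma=\{\pm X\}$, so $X'=-X$ and $Z\perp X$, which we have excluded. Therefore $Y\in\gamma$, and in the same way $Y'=-Y$ and $Z\perp Y$.

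By the claim, $W$ and $Y$ have disjoint supports. So $T'=W\circ(-Y)$ has the vertex $-Y\perp X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball} when $\cL$ is simplicial]
Dong \cite[Theorem 3.2, Corollary 3.3, and Theorem 6.11]{Don06} proved that the bounded complex of any affine oriented matroid is pure and collapsible, and that its maximal cells all have the same support. Contracting the complement of this support preserves simpliciality and does not change the bounded complex. So we may assume that every bounded covector lies below a bounded tope, and that $r\ge2$. A collapsible PL manifold is a PL ball \cite[Corollary 3.28]{RS}. As in \cite{Don08}, it is therefore enough to show that the link of each bounded vertex $X$ is a PL ball or sphere of dimension $r-2$.

Any vertex $Y\perp X$ has $Y_g=0$. Since $X$ lies in a bounded tope, Lemma \ref{lem:perp} shows that there is no such vertex. Thus the support of every nonzero covector meets $\supp(X)$.

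Identify the covectors above $X$ with the restriction of $\cL$ to the zero set of $X$, which has rank $r-1$. Let $U$ be the set of unbounded covectors above $X$. The link of $X$ in the bounded complex is generated by the topes outside $U$. If $U$ is empty, this is a sphere. Otherwise, by Lemma \ref{lem:convex}, it remains to check that $U$ is convex.

Clearly $U$ is closed under going up. Let $W,W'\in U$ have opposite nonzero signs at $e$. Choose nonzero covectors $Y\le W$ and $Y'\le W'$ which vanish at $g$. If $Y_e=0$ or $Y'_e=0$, then $X\circ Y$ or $X\circ Y'$ is the required element of $U$. Otherwise, eliminate $e$ between $Y$ and $Y'$ to get a covector $Y''$ with $Y''_e=Y''_g=0$. On $\supp(X)$, both $Y$ and $Y'$ lie below $X$, so $Y''$ agrees there with $Y\circ Y'$. Hence $Y''\ne0$ and $Y''\le X\circ Y''$. Thus $X\circ Y''$ is unbounded, and it is the required element of $U$.
\end{proof}

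\begin{remark}
Theorem \ref{thm:counter} concerns shellings of the cell complex. It does not rule out a shelling of the barycentric subdivision. We leave open whether the face poset of the bounded complex is shellable for every uniform affine oriented matroid.
\end{remark}

\end{document}
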